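\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\K}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\W}{\mathcal W}
\newcommand{\uu}{\mathfrak u}
\newcommand{\tA}{\widetilde A}
\newcommand{\tpi}{\tilde\pi}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{\textnormal{(\theenumi)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Continuous-trace elements]{Continuous-trace elements in
transformation-group and groupoid $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


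\begin{abstract}
We determine the closure of the ideal of continuous-trace elements in
the $C^*$-algebra of any second countable locally compact Hausdorff
transformation group, or groupoid with a Haar system. No amenability is
assumed, and the stability groups are arbitrary. We deduce that the
algebra has continuous trace exactly when the stability groups vary
continuously, the action is proper modulo these groups, and their bundle
has a continuous-trace $C^*$-algebra.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a second countable locally compact Hausdorff groupoid with a
Haar system and unit space $X$, and let $A=C^*(G)$ be its full
$C^*$-algebra. The main example is the groupoid of a transformation group
$(\Gamma,X)$, for which $A=C_0(X)\rtimes\Gamma$. We write $S_x$ for the
stability group at $x$ and $\sigma$ for the map $x\mapsto S_x$. A positive
element $a$ of $A$ is a \emph{continuous-trace element} if
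$\pi\mapsto\tr\pi(a)$ is finite and continuous on $\hat A$. These elements
span an ideal $m(A)$. Our object is to find its closure $I$; the algebra
has continuous trace when $I=A$.

Green \cite{green} studied $I$ for free actions with postliminal crossed
product. An~Huef and Williams \cite{hw} corrected and extended his result.
They showed that $I=C_0(Y)\rtimes\Gamma$ if $\Gamma$ is abelian, or if the
action is free and \emph{EH-regular} (every primitive ideal is induced
from a stability group). Here $Y$ consists of the points having a compact
$\Gamma$-wandering neighborhood on which $\sigma$ is continuous and whose
image in $X/\Gamma$ is closed and Hausdorff. Recently van Wyk and Williams
\cite{vww} have studied the corresponding ideals for amenable groupoids
that are injectively graded by an abelian group. In all these cases the
stability groups are abelian.

More is known about when $I=A$. Williams \cite{wil81} answered this for
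transformation groups under the assumption that $\sigma$ is continuous.
Echterhoff \cite{ech} proved that continuity is necessary in a number of
cases, including compact and discrete $\Gamma$. Muhly, Renault and
Williams \cite{mrw96} settled the case of groupoids with abelian stability
groups. To our knowledge the necessity of continuity was not known in
general, even for transformation groups.

For general $G$ there are three new difficulties. The ideal $I$ need not
come from an open subset of $X$ (Example~\ref{ex-minimal}). Its spectrum
can contain representations induced from points where $\sigma$ is
discontinuous (Example~\ref{ex-s3}). And $A$ can have irreducible
representations that are not induced. We therefore replace $X$ by the
space $\Omega$ of all limits $(H,\tau)$ of pairs $(S_x,\rho)$ with
$\rho\in\widehat{S_x}$. This is the spectrum of a $C^*$-algebra $B$ built
from the stability groups. The role of $Y$ is played by the interior $\W$
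of the set of pairs $(H,\tau)$, with $H\subset S_x$, which do not
annihilate $m(B)$, at which $G$ acts properly, and for which
$\Ind_H^{S_x}\tau$ is irreducible. The algebra $B$ acts on the space of
each irreducible representation of $A$, and the products of $B$ and $A$
span an algebra $\tA\supset A$. Our main result,
Theorem~\ref{thm-main}, says that for every $G$
\[
I=A\cap\overline{J\tA},
\]
where $J$ is the ideal of $B$ with spectrum $\W$.

If $S_x$ is amenable, or if $\sigma$ is continuous at $x$, this gives a
test inside $S_x$ for a representation induced from $x$ to be in the
spectrum of $I$ (Theorem~\ref{thm-point}). Example~\ref{ex-T} shows that
the test can fail otherwise. For amenable $G$ we obtain
\[
I=\bigcap_{\omega\in\Omega\smallsetminus\W}\ker\Ind\omega .
\]
For abelian stability groups the answer is purely dynamical, with no
grading or amenability (Corollary~\ref{cor-abelian}), and for free actions
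the formula of \cite{hw} holds without EH-regularity
(Remark~\ref{rem-free}). Finally, Corollary~\ref{cor-global} characterizes
the groupoids for which $I=A$; in particular, continuity of $\sigma$ is
always necessary. We do not analyze the condition involving $m(B)$ any
further. Some condition of this kind must remain, since $B=A$ when $X$ is
a point.

Several of the ideas we use have a history. The space of
subgroup-representation pairs is due to Fell \cite{fell}, and limits in it
have been used to describe the topology of $\hat A$ by Baggett
\cite{baggett} and, for \'etale groupoids, by Christensen and Neshveyev
\cite{cn}. Archbold and an Huef related multiplicities to the ways in
which orbits converge \cite{ah12} and, for compact groups, to the
subgroups of $S_x$ \cite{ah14}. The action of $B$ is the restriction to
the stability groups used in work on the Effros--Hahn conjecture
\cite{gr,ren,iw-eh}.

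\section{Ultraproducts of irreducible representations}

Let $C$ be a separable $C^*$-algebra. For a closed ideal $J$ we write
$\OO_J=\{\pi\in\hat C:\pi(J)\ne0\}$, and $\prec$ denotes weak containment.
We use the following facts from \cite{dix} without comment. The space
$\hat C$ is second countable. The function $\pi\mapsto\|\pi(c)\|$ is lower
semicontinuous for $c\in M(C)$, and $\{\pi:\|\pi(c)\|\ge\delta\}$ is
compact for $c\in C$ and $\delta>0$. The ideal $\overline{m(C)}$ has
continuous trace, so it is liminal with Hausdorff spectrum.

Fix a free ultrafilter $\uu$ on $\mathbb N$. Given representations $\pi_n$
of $C$, the algebra acts on the ultraproduct of their Hilbert spaces. The
\emph{ultraproduct} $\pi_\uu$ is the restriction of this action to its
essential subspace. Thus $\|\pi_\uu(c)\|=\lim_\uu\|\pi_n(c)\|$. Suppose
the $\pi_n$ are irreducible. If $\pi_n\to\pi$, then $\pi\prec\pi_\uu$.
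Conversely, $\pi_n$ converges along $\uu$ to every irreducible
$\pi\prec\pi_\uu$.

The next lemma is close in spirit to the multiplicity theory of
\cite{ass}, but we prove it directly.

\begin{lemma}\label{lem-ultra}
Let $(\pi_n)$ be a sequence in $\hat C$.
\begin{enumerate}
\item If $\pi_\uu$ is irreducible, then its image is the algebra of
compact operators. Hence every nonzero representation weakly contained in
$\pi_\uu$ is a multiple of it.
\item If $\pi_\uu(m(C))\neq0$, then $\pi_\uu$ is irreducible.
\item Let $\mathcal D$ be dense in $\hat C$ and let $a\in C$. Suppose that
every sequence $(\pi_n)$ in $\mathcal D$ with $\inf_n\|\pi_n(a)\|>0$ has a
subsequence whose ultraproduct is irreducible. Then
$a\in\overline{m(C)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $a\ge0$, $\epsilon>0$ and $c=(a-\epsilon)_+$. Let $F_n$ be the
spectral subspace of $\pi_n(a)$ for $[\epsilon,\infty)$. The ultraproduct
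of the $F_n$ lies in the space of $\pi_\uu$, which is separable because
$\pi_\uu$ is irreducible. An ultraproduct of Hilbert spaces whose
dimensions tend to infinity is not separable. So $\dim F_n$ is finite and
constant for $\uu$-almost all $n$. Therefore $\pi_\uu(c)$ has finite rank,
and
\begin{equation}\label{eq-trace}
\tr\pi_\uu(c)=\lim\nolimits_\uu\tr\pi_n(c)<\infty.
\end{equation}
Letting $\epsilon\to0$ shows that $\pi_\uu(a)$ is compact.

(b) Choose a continuous-trace element $c$ with $\pi_\uu(c)\ne0$, and put
$t=\lim_\uu\tr\pi_n(c)$. Every irreducible $\rho\prec\pi_\uu$ is a limit
of $(\pi_n)$ along $\uu$, so $\tr\rho(c)=t$; in particular $t$ is finite.
Lifting finite orthonormal sets gives $0<\tr\pi_\uu(c)\le t$. Thus
$\pi_\uu(c)$ is compact, and no irreducible representation of $\pi_\uu(C)$
annihilates it. It therefore generates $\pi_\uu(C)$ as an ideal, and
$\pi_\uu(C)$ consists of compact operators. So $\pi_\uu$ is a direct sum
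of irreducible representations. Each contributes $t$ to $\tr\pi_\uu(c)$,
so there is only one.

(c) Replacing $a$ by $a^*a$, assume $a\geq0$. Let $c=(a-\epsilon)_+$ and
$t(\pi)=\tr\pi(c)$. Suppose that $\pi_n\in\mathcal D$ and $\pi_n\to\pi$.
If $t(\pi_n)=0$ infinitely often, then $t(\pi)=0$. Otherwise
$\|\pi_n(a)\|\ge\epsilon$ eventually, so some subsequence has an
irreducible ultraproduct. By (a) this ultraproduct is $\pi$, and
\eqref{eq-trace} applies. In either case $t(\pi)$ is finite and is a
cluster value of $(t(\pi_n))$. The same holds for every subsequence, so
$t(\pi_n)\to t(\pi)$. Since $\mathcal D$ is dense and $\hat C$ is first
countable, a diagonal argument shows that $t$ is finite and continuous on
$\hat C$. Thus $c\in m(C)$ for every $\epsilon>0$.
\end{proof}

Applying (b) and (a) to a constant sequence, we see that $\pi(C)$ consists
of compact operators whenever $\pi(m(C))\ne0$.

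\section{Inducing from limits of stability groups}\label{sec-ind}

We first collect the standard constructions that we need; \cite{toolkit}
is a general reference. Put $G_x=s^{-1}(x)$. If $T$ is a second countable
locally compact Hausdorff $G$-space, then
$C_0(T)\rtimes G:=C^*(G\ltimes T)$ is the closed span of the products of
multipliers from $C_0(T)$ and $A$. A continuous equivariant map $T\to T'$
gives a nondegenerate homomorphism
$C_0(T')\rtimes G\to M(C_0(T)\rtimes G)$, with values in
$C_0(T)\rtimes G$ if the map is proper.

By Renault's disintegration theorem \cite[Chapter~8]{toolkit}, every
representation of $C_0(T)\rtimes G$ on a separable Hilbert space is the
integrated form of a unitary representation $U$ of $G\ltimes T$ on a Borel
Hilbert bundle over $(T,\mu)$, with $\mu$ finite and quasi-invariant. We
say that it \emph{lives on} a Borel set if $\mu$ is concentrated there.
Multiplication by the indicator function of an invariant Borel set
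commutes with the representation. An equivariant Borel isomorphism between
invariant Borel subsets of $T$ and $T'$ identifies the two reduced
groupoids and their Haar systems. So it \emph{transports} representations
living on one set to representations living on the other. Transport does
not change the Hilbert space, the action of $A$, or the commutant.

Induction from $S_x$ is implemented by the Morita equivalence of
$C^*(S_x)$ with $A_x:=C_0(G_x/S_x)\rtimes G$ given by the equivalence
theorem \cite{mrw87}. Transport along $G_x/S_x\to G\cdot x$ shows that an
irreducible representation of $A$ which lives on $G\cdot x$ is induced
from some $\rho\in\widehat{S_x}$. Conversely, every $\rho\in\widehat{S_x}$
induces an irreducible representation of $A$, and induction can be done in
stages \cite{iw-irr}.

The closed subgroups of $G$ form a second countable locally compact
Hausdorff $G$-space in the Fell topology, and the map $p$ taking a
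subgroup to its unit is continuous and proper. There is a continuous
choice of left Haar measures $\beta^H$, and $\sigma$ is Borel
\cite[\S1]{ren}. Let $Z$ be the closure of $\sigma(X)$, and let
$Z_x=Z\cap p^{-1}(x)$. Then $Z$ is invariant, and $\sigma$ is continuous
at $x$ if and only if $Z_x=\{S_x\}$.

Our first lemma substitutes for EH-regularity. Its proof is a variant of
the local cross-section argument in \cite{gr,ren}.

\begin{lemma}\label{lem-ccr}
If $\pi\in\hat A$ and $\pi(A)$ consists of compact operators, then $\pi$
is induced from a stability group.
\end{lemma}

\begin{proof}
Disintegrate $\pi$ over $(X,\mu)$ with nonzero fibres. By Lusin's theorem
$\sigma$ is continuous on a compact set $F$ with $\mu(F)>0$. Choose $x$ in
the support of $\mu|_F$ and a compact symmetric neighborhood $K$ of $x$ in
$G$.

We claim that $x$ has a compact neighborhood $F'$ in $F$, contained in the
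interior of $K$, such that two points of $F'$ joined by an element of
$K^2$ are joined by an element of $K$. If not, there are $\gamma_n\in K^2$
whose endpoints tend to $x$ in $F$ and are not joined by an element of
$K$. We may assume that $\gamma_n\to t\in S_x$. Since
$S_{s(\gamma_n)}\to S_x$, there are $t_n\in S_{s(\gamma_n)}$ with
$t_n\to t$. Then $\gamma_nt_n^{-1}\in K$ eventually, a contradiction. So
being joined by an element of $K$ is a closed equivalence relation $\sim$
on $F'$, and $F'/\!\sim$ is compact Hausdorff.

Let $P$ be multiplication by $1_{F'}$, and choose $\xi=P\xi\ne0$. Cover
$G$ by open sets $V$ such that $V^{-1}V\subset K$ or
$s(V)\cap F'=\emptyset$. Using a partition of unity, we find
$g\in C_c(G)$ supported in one such $V$ with $\pi(g)\xi\ne0$. This $V$
must be of the first kind, so $g^**g$ is supported in $K$. The formula for
the integrated form now shows that the nonzero positive compact operator
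$P\pi(g^**g)P$ commutes with $C(F'/\!\sim)$. The eigenspace of a nonzero
eigenvalue is finite-dimensional, so it contains a joint eigenvector for
$C(F'/\!\sim)$. That vector is supported on one equivalence class. Hence
some orbit has positive measure, and since $\pi$ is irreducible it lives
on that orbit.
\end{proof}

Let $\Sigma=\{(H,t):H\in Z,\ t\in H\}$. This is a normal subgroup bundle
in $G\ltimes Z$ with Haar system $\beta$. The spectrum of $C^*(\Sigma)$ is
the set of pairs $\omega=(H,\tau)$ with $H\in Z$ and $\tau\in\hat H$, and
$G$ acts continuously on it by conjugation \cite[\S3]{iw-eh}. Put
\[
\cS=\{(S_x,\rho):x\in X,\ \rho\in\widehat{S_x}\},\qquad
\Omega=\overline{\cS},
\]
and let $B$ be the quotient of $C^*(\Sigma)$ with spectrum $\Omega$. Both
$\cS$ and $\Omega$ are invariant.

Let $D=C_0(Z)\rtimes G$. Since $p$ is proper, $A$ maps into $D$, and $AD$
is dense in $D$. Convolution gives a nondegenerate homomorphism
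$C^*(\Sigma)\to M(D)$; this is the inclusion of the coefficient algebra
when $D$ is written as a twisted crossed product as in \cite{ikrsw}. If
$R$ is the representation of $D$ given by $(\mu,U)$, then
\begin{equation}\label{eq-res}
R(b)=\int_Z^\oplus U|_H(b)\,d\mu(H)\qquad(b\in C^*(\Sigma)).
\end{equation}
(This is a direct computation once we know that the modular cocycle of
$\mu$ can be chosen to restrict to the modular function on each $H$. To
see that, decompose the Haar system of $G\ltimes Z$ into $\beta$ and a
Haar system for the quotient by $\Sigma$.) Suppose that $J_V$ is the ideal
corresponding to an invariant open set $V$ of pairs. The essential
subspaces of the $U|_H(J_V)$ form a $U$-invariant field. So the essential
projection of $R(J_V)$ commutes with $R(D)$ for every $R$, and
$\overline{J_VD}$ is a two-sided ideal of $D$.

Transport along $\sigma$ extends each $\pi\in\hat A$ to an irreducible
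representation $\tpi$ of $D$. We define
\[
\tA=D\Big/\bigcap_{\pi\in\hat A}\ker\tpi .
\]
Then $A\subset\tA$, and the $\tpi$ are dense in the spectrum of $\tA$.
Since each $\tpi$ lives on $\sigma(X)$, equation \eqref{eq-res} shows that
$C^*(\Sigma)\to M(\tA)$ factors through $B$.

We also need the space of cosets
\[
Q=(G\ltimes Z)/\Sigma=\{\gamma H:H\in Z,\ \gamma\in G_{p(H)}\}.
\]
It is a locally compact Hausdorff $G$-space, and the quotient map is open.
By \cite{mrw87}, $C_c(G\ltimes Z)$ completes to an imprimitivity bimodule
$\mathsf X$ between $E:=C_0(Q)\rtimes G$ and $C^*(\Sigma)$. We write
$\Ind\omega$ for the representation of $E$ induced from $\omega$ by
$\mathsf X$. Through the map $\gamma H\mapsto\gamma H\gamma^{-1}$ we have
$D\to M(E)$, so $\Ind\omega$ is also a representation of $D$, of $A$ and
of $C^*(\Sigma)$. For $d\in M(E)$, the function
$\omega\mapsto\|\Ind\omega(d)\|$ is lower semicontinuous.

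If $\omega=(H,\tau)$ and $x=p(H)$, then $\Ind\omega$ is the usual
representation induced from $H$. It acts on the $L^2$-sections of a
Hilbert bundle over $G_x/H$, for a measure of full support, and $C_b(Q)$
acts by multiplication. Right translation by $\gamma$ identifies
$\Ind(\gamma\cdot\omega)$ with $\Ind\omega$ as representations of $D$. The
restriction of $\Ind\omega$ to $A$ is irreducible if and only if
$\Ind_H^{S_x}\tau$ is. If $\omega\in\cS$ and this restriction is $\pi$,
then $\Ind\omega=\tpi$. By \eqref{eq-res}, an element $b\in C^*(\Sigma)$
acts in the fibre over $\gamma H$ as $(\gamma\cdot\omega)(b)$. By lower
semicontinuity,
\begin{equation}\label{eq-sup}
\|\Ind\omega(b)\|=\sup_{\gamma\in G_x}\|(\gamma\cdot\omega)(b)\|.
\end{equation}
Likewise, if $\rho'$ is a representation of the normalizer $N$ of $H$ in
$S_x$, then the representation of $D$ induced from $\rho'$ satisfies
\eqref{eq-sup} with $(H,\rho'|_H)$ in place of $\omega$.

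We say that $G$ \emph{acts properly at} $\omega\in\Omega$ if the following
holds: whenever $\omega_n=(H_n,\tau_n)\to\omega$ in $\Omega$ and
$\gamma_n\cdot\omega_n$ converges in $\Omega$, the sequence $\gamma_nH_n$
has a convergent subsequence in $Q$. Equivalently, after passing to a
subsequence, $\gamma_nt_n$ converges in $G$ for some $t_n\in H_n$. Let
$\W$ be the interior in $\Omega$ of the set of $\omega=(H,\tau)$ such that
\begin{itemize}
\item[(W1)] $\omega(m(B))\ne0$;
\item[(W2)] $G$ acts properly at $\omega$;
\item[(W3)] $\Ind_H^{S_x}\tau$ is irreducible, where $x=p(H)$.
\end{itemize}
Let $J$ be the ideal of $B$ with spectrum $\W$.

\begin{prop}\label{prop-key}
An open subset $V$ of $\Omega$ is contained in $\W$ if and only if, for
every sequence $(\omega_n)$ in $\cS$ converging to a point of $V$, the
ultraproduct of the representations $\Ind\omega_n$ of $A$ is irreducible.
In particular, $\W$ is invariant.
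\end{prop}

\begin{proof}
Let $\omega_n=(H_n,\tau_n)\to\omega$, and let $\K$ be the ultraproduct of
the spaces of the $\Ind\omega_n$. Then $M(E)$ acts on $\K$. Put
$\K_A=\overline{A\K}=\overline{D\K}$ and $\K_E=\overline{E\K}$. Since $AE$
is dense in $E$, we have $\K_E\subset\K_A$. The map
$f\otimes(v_n)\mapsto(f\otimes v_n)$, for $f\in\mathsf X$, is an isometry
from the space of $\Ind\omega_\uu$ into $\K_E$ which intertwines the
actions of $M(E)$. It is onto. Indeed, if $T_{g,n}v=g\otimes v$, then
\[
{}_E\langle f,gb\rangle\,\xi_n=f\otimes\omega_n(b^*)T_{g,n}^*\xi_n
\qquad(f,g\in\mathsf X,\ b\in C^*(\Sigma)),
\]
and these inner products span a dense subspace of $E$. So $M(E)$ acts on
$\K_E$ by $\Ind\omega_\uu$. Since $\omega\prec\omega_\uu$, we have
$\K_E\neq0$. Also, $C_c(Q)A$ spans a dense subspace of $E$. Hence the
vectors $(\xi_n)\in\K_E$ with $\xi_n$ supported in $KH_n$, for a compact
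$K\subset G$ independent of $n$, are dense in $\K_E$.

Suppose that $\omega\in\W$. By (W1) and Lemma~\ref{lem-ultra},
$\omega_\uu\cong\omega$. By (W3), $A$ acts irreducibly on $\K_E$, so it
remains to show that $\K_A=\K_E$. Fix $b\in C^*(\Sigma)$ and $\epsilon>0$.
We claim that there is a compact $Q_0\subset Q$ such that, for all large
$n$,
\[
\|(\gamma\cdot\omega_n)(b)\|<\epsilon
\quad\text{whenever }\gamma H_n\notin Q_0 .
\]
If not, there are $n_k\to\infty$ and $\gamma_k$ with
$\|(\gamma_k\cdot\omega_{n_k})(b)\|\ge\epsilon$ and
$\gamma_kH_{n_k}\to\infty$ in $Q$. A subsequence of
$\gamma_k\cdot\omega_{n_k}$ then converges in $\Omega$, contrary to (W2).
Now choose $\phi\in C_c(Q)$ with $0\le\phi\le1$ and $\phi=1$ on $Q_0$.
Then $(1-\phi)b$ has norm at most $\epsilon$ on $\K$. For $d\in D$ we have
$\phi bd\in E$, so $bd\xi\in\K_E$ for all $\xi\in\K$. These vectors span a
dense subspace of $\K_A$.

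Conversely, suppose that $V$ has the stated property. Let $\omega\in V$,
and let $\omega_n\in\cS$ converge to $\omega$. As $A$ acts irreducibly on
$\K_A$, we have $\K_E=\K_A$, and $\Ind\omega_\uu$ is irreducible on $A$.
Thus $\omega_\uu$ is irreducible, and $\omega_\uu\cong\omega$ by
Lemma~\ref{lem-ultra}(a). This gives (W3). If $b$ is in the ideal of $B$
with spectrum $V$, then any sequence in $\cS$ with
$\inf\|\omega_n(b)\|>0$ has a subsequence converging to a point of $V$. So
Lemma~\ref{lem-ultra}(c) gives (W1).

Suppose (W2) fails at $\omega\in V$. Then there are $\omega_n\to\omega$
and $\gamma_n$ with $\gamma_n\cdot\omega_n\to\omega'\in\Omega$ and
$\gamma_nH_n\to\infty$. Since $s$ is open, the pairs $(\gamma,\omega'')$
with $\omega''\in\cS$ are dense in $G*\Omega$. By first countability we
may therefore assume that $\omega_n\in\cS$. Apply the first paragraph to
$\gamma_n\cdot\omega_n$, and translate by $\gamma_n$. We get a nonzero
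vector $(\eta_n)\in\K_A$ with $\eta_n$ supported in $K'\gamma_nH_n$ for a
fixed compact $K'\subset G$. For each compact $K$, the sets $KH_n$ and
$K'\gamma_nH_n$ are eventually disjoint. So $(\eta_n)$ is orthogonal to
$\K_E=\K_A$, which is absurd. Hence $V\subset\W$.

Finally, the set $G\cdot\W$ is open. If $\omega_n\to\gamma\cdot\omega$
with $\omega\in\W$, then the openness of $r$ gives $\gamma_n\to\gamma$
with $\gamma_n^{-1}\cdot\omega_n\to\omega$. So $G\cdot\W$ has the stated
property, and $G\cdot\W=\W$.
\end{proof}

It follows that $\overline{J\tA}$ is an ideal of $\tA$.

\begin{lemma}\label{lem-orbit}
Distinct orbits in $\W$ have disjoint invariant open neighborhoods. If
$\pi\in\hat A$ and $\tpi(J)\ne0$, then $\tpi=\Ind\omega$ for some
$\omega\in\cS\cap\W$.
\end{lemma}

\begin{proof}
If the orbits of $\omega,\omega'\in\W$ cannot be separated, then there are
$\omega_n\to\omega$ and $\gamma_n$ with $\gamma_n\cdot\omega_n\to\omega'$.
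Since $H_n$ fixes $\omega_n$, (W2) lets us assume that
$\gamma_n\to\gamma$. By (W1), $\W$ is Hausdorff, so
$\omega'=\gamma\cdot\omega$.

For each invariant open $V\subset\W$, the restriction of the irreducible
representation $\tpi$ to $J_V$ is zero or nondegenerate. In particular
$\tpi|_J$ is nondegenerate, and by the Dauns--Hofmann theorem it has a
spectral measure on $\W$. Disjoint invariant open sets cannot both meet
the support of this measure, so the support is contained in one orbit. The
image of the measure in $X$ is the spectral measure of $\pi$ on $C_0(X)$.
So $\pi$ lives on an orbit, and $\tpi=\Ind\omega$ with $\omega\in\cS$. By
\eqref{eq-sup}, $\omega\in\W$.
\end{proof}

\section{Identifying the continuous-trace elements}

We can now describe $I=\overline{m(A)}$. We will use the following
consequence of \eqref{eq-sup} and compactness twice.
\begin{itemize}
\item[$(*)$] If $\omega_n\in\cS$, $b\in B$ and
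$\inf_n\|\Ind\omega_n(b)\|>0$, then after passing to a subsequence and
replacing each $\omega_n$ by a translate, $\omega_n$ converges to some
$\omega\in\Omega$ with $\omega(b)\ne0$.
\end{itemize}

\begin{thm}\label{thm-main}
Let $G$ be a second countable locally compact Hausdorff groupoid with a
Haar system, and let $A=C^*(G)$. Then
\[
\overline{m(A)}=A\cap\overline{J\tA}.
\]
Thus, if $(b_k)$ is an approximate identity for $J$, then
$a\in\overline{m(A)}$ if and only if $\tpi(b_k)\pi(a)\to\pi(a)$ in norm,
uniformly in $\pi\in\hat A$. Every element of $\OO_I$ is induced from a
pair in $\cS\cap\W$, and $\Ind\omega(I)=0$ for every
$\omega\in\Omega\smallsetminus\W$.
\end{thm}

\begin{proof}
The set $V=\{\omega\in\Omega:\Ind\omega(I)\neq0\}$ is open by lower
semicontinuity. If $\omega_n\in\cS$ converges to a point of $V$, then the
ultraproduct of the $\Ind\omega_n$ does not annihilate $I$. It is
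irreducible on $A$ by Lemma~\ref{lem-ultra}(b). So $V\subset\W$ by
Proposition~\ref{prop-key}. Together with Lemma~\ref{lem-ccr}, this proves
the last sentence of the theorem.

To show that $I\subset\overline{J\tA}$, let $R$ be an irreducible
representation of $\tA$ with $R(I)\ne0$. We must show that $R(J)\ne0$.
Choose $\pi_n\in\hat A$ with $\tpi_n\to R$. Eventually $\pi_n\in\OO_I$, so
we may write $\tpi_n=\Ind\omega_n$ with $\omega_n\in\cS$. Since
$B\to M(\tA)$ is nondegenerate, there is $b\in B$ with $R(b)\ne0$, and
then $\liminf\|\tpi_n(b)\|>0$. By $(*)$ we may assume that
$\omega_n\to\omega\in\Omega$. The ultraproduct $\tpi_\uu$ of the
representations $\tpi_n$ of $D$ weakly contains both $R$ and $\Ind\omega$.
Its essential subspace is also that of $A$, and it does not annihilate
$I$. By Lemma~\ref{lem-ultra}(b) it is irreducible on $A$, and hence on
$D$. By Lemma~\ref{lem-ultra}(a), $\Ind\omega$ is a multiple of $R$.
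Therefore $\omega\in V\subset\W$. Now \eqref{eq-sup} gives
$\Ind\omega(J)\neq0$, and so $R(J)\ne0$.

For the other inclusion, let $a\in A\cap\overline{J\tA}$, and let
$\pi_n\in\hat A$ satisfy $\|\pi_n(a)\|\ge\epsilon>0$. Choose $b\in J$ with
$\|a-ba\|<\epsilon/2$ in $\tA$. Then
$\|\tpi_n(b)\|\ge\epsilon/(2\|a\|)$. By Lemma~\ref{lem-orbit},
$\tpi_n=\Ind\omega_n$ with $\omega_n\in\cS$. By $(*)$ we may pass to a
subsequence and assume that $\omega_n\to\omega$ with $\omega(b)\ne0$. Then
$\omega\in\W$, and the ultraproduct of this subsequence is irreducible by
Proposition~\ref{prop-key}. So $a\in I$ by Lemma~\ref{lem-ultra}(c).
\end{proof}

\begin{remark}\label{rem-free}
If $\sigma$ is continuous, then $Z=X$, $\tA=A$ and $I=\overline{JA}$. In
particular, if a group $\Gamma$ acts freely, then $\Omega=X$ and
$I=C_0(\W)\rtimes\Gamma$, where $\W$ is the interior of the set of points
at which the action is proper. This is the set $Y$ of \cite{hw}. To see
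this, let $q$ be the orbit map. If $N\subset\W$ is compact, then (W2)
shows that $N$ is wandering and $\Gamma\cdot N$ is closed, and $q(N)$ is
Hausdorff by Lemma~\ref{lem-orbit}. Conversely, let $N$ be compact and
wandering with $q(N)$ closed and Hausdorff. Suppose that $x$ is interior
to $N$, $x_n\to x$ and $s_n\cdot x_n\to z$. Then $q(z)=q(x)$, say
$z=t\cdot x$. Eventually $x_n$ and $t^{-1}s_n\cdot x_n$ are in $N$, so
$(s_n)$ has a convergent subsequence. Thus EH-regularity is not needed in
the free case of \cite{hw}.
\end{remark}

In most situations we can dispense with $\tA$ and work inside one
stability group. Write $\Omega_x$ for the set of $(H,\tau)\in\Omega$ with
$p(H)=x$. We use the theorem of Ionescu and Williams \cite{iw-eh} that, for
an amenable second countable locally compact Hausdorff groupoid with a
Haar system, every primitive ideal is induced from an irreducible
representation of a stability group.

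\begin{thm}\label{thm-point}
Let $x\in X$ and $\rho\in\widehat{S_x}$, and let $\pi=\Ind(S_x,\rho)$.
\begin{enumerate}
\item If $\sigma$ is continuous at $x$, then $\pi\in\OO_I$ if and only if
$(S_x,\rho)\in\W$.
\item If $S_x$ is amenable, then $\pi\in\OO_I$ if and only if $\rho$ is
not weakly contained in
\begin{equation}\label{eq-bad}
\bigoplus_{(H,\tau)\in\Omega_x\smallsetminus\W}\Ind_H^{S_x}\tau .
\end{equation}
\item If $G$ is amenable, then
$I=\bigcap_{\omega\in\Omega\smallsetminus\W}\ker(\Ind\omega|_A)$.
\end{enumerate}
\end{thm}

\begin{proof}
In (a) and (b), necessity follows from the last sentence of
Theorem~\ref{thm-main}. Suppose that $\pi(I)=0$, and write $S=S_x$. By
Theorem~\ref{thm-main}, $A/I$ is a subalgebra of $\tA/\overline{J\tA}$.
Extending a pure state, we get an irreducible representation $R$ of $\tA$
such that $R(J)=0$ and $R|_A$ contains $\pi$. View $R$ as a representation
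of $D$. The invariant set $p^{-1}(G\cdot x)$ is not null for $R$, so $R$
lives on it.

Let $T=(G_x\times Z_x)/S$. The map $[\gamma,H]\mapsto\gamma H\gamma^{-1}$
is a continuous equivariant bijection of $T$ onto $p^{-1}(G\cdot x)$. So
$R$ transports to an irreducible representation $R'$ of
$C_0(T)\rtimes G$. The proper map $T\to G_x/S$ maps $A_x$ into this
algebra. The restriction $R'|_{A_x}$ is the transport of $R|_A$, so it
contains the representation of $A_x$ corresponding to $\rho$.

If $\sigma$ is continuous at $x$, then $T=G_x/S$, and irreducibility gives
$R=\tpi$. Since $R(J)=0$, we have $(S,\rho)\notin\W$. This proves (a).

Suppose that $S$ is amenable. The groupoid $G\ltimes T$ is equivalent to
$S\ltimes Z_x$, so it is amenable \cite[Theorem~2.2.17]{adr}. Hence $R'$
has the same kernel as a representation induced from a representation
$\rho'$ of the stability group $N$ of a point $[x,H]$. Here $N$ is the
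normalizer of $H$ in $S$. We draw two conclusions. First, restricting to
$A_x$ and using its Morita equivalence with $C^*(S)$ gives
$\rho\prec\Ind_N^S\rho'$. Since $N/H$ is amenable,
$\rho'\prec\rho'\otimes\lambda_{N/H}=\Ind_H^N(\rho'|_H)$, and therefore
\[
\rho\prec\Ind_H^S(\rho'|_H).
\]
Second, $R$ and the representation induced from $\rho'$ have the same
kernel in $D$, and hence in $C^*(\Sigma)$. By the version of
\eqref{eq-sup} for $N$, the representation $(H,\rho'|_H)$ is weakly
contained in $R|_{C^*(\Sigma)}$, which factors through $B/J$. So
$(H,\tau)\in\Omega_x\smallsetminus\W$ for every irreducible
$\tau\prec\rho'|_H$. This proves (b).

If $G$ is amenable, then so is every $S_x$, and every primitive ideal of
$A$ is induced. By (b), each primitive ideal containing $I$ contains the
intersection in (c). That intersection contains $I$ by
Theorem~\ref{thm-main}.
\end{proof}

If the stability groups are abelian, then the spectrum of $C^*(\Sigma)$ is
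the dual bundle $\hat\Sigma$, and its projection onto $Z$ is open
\cite[\S3]{mrw96}. Hence $\Omega=\hat\Sigma$.

\begin{cor}\label{cor-abelian}
Suppose that all the stability groups are abelian. Then $\OO_I$ consists
of the representations $\Ind(S_x,\chi)$ such that $\sigma$ is continuous
on a neighborhood of $x$, and $G$ acts properly at every point of a
neighborhood of $(S_x,\chi)$ in $\hat\Sigma$.
\end{cor}

\begin{proof}
Here (W1) always holds, and (W3) says that $H=S_x$. If $Z_x$ contains some
$H\ne S_x$, then $(H,\chi|_H)\notin\W$ and
$\chi\prec\Ind_H^{S_x}(\chi|_H)$, so $\Ind(S_x,\chi)\notin\OO_I$. Suppose
that $Z_x=\{S_x\}$. Then $\Ind(S_x,\chi)\in\OO_I$ if and only if
$(S_x,\chi)\in\W$, and the stated conditions imply this. Conversely, if
$(S_x,\chi)\in\W$, then the image of $\W$ in $Z$ is an open neighborhood
of $Z_x$ consisting of stability groups. Since $p$ is proper, it contains
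$Z_y$ for all $y$ near $x$. So $\sigma$ is continuous near $x$.
\end{proof}

\begin{example}\label{ex-minimal}
Let $\Gamma=\mathbb R^2\rtimes\mathbb Z$, where the generator of
$\mathbb Z$ acts by $\operatorname{diag}(2,1/2)$. Let $\Gamma$ act on
$\mathbb T$ through an irrational rotation by $\mathbb Z$. All the
stability groups equal $\mathbb R^2$, so
$\Omega=\mathbb T\times\mathbb R^2$. The action is proper at $(z,\xi)$
exactly when $\xi_1\xi_2\ne0$. Thus $0\ne I\ne A$, although the action on
$\mathbb T$ is minimal.
\end{example}

\begin{example}\label{ex-s3}
Let the symmetric group $\mathfrak S_3$ act on $\mathbb R$ by the sign
character. The only pair outside $\W$ is the trivial character of the
alternating group over $x=0$. So $\OO_I$ omits just the two
representations given by the characters of $\mathfrak S_3$ at $0$. It
contains the two-dimensional representation of $\mathfrak S_3$ at $0$,
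where $\sigma$ is discontinuous.
\end{example}

\begin{example}\label{ex-T}
Let $\Gamma=\mathrm{SL}_3(\mathbb Z)$, and let $(\Gamma_n)$ be a
decreasing sequence of normal subgroups of finite index with trivial
intersection. Let $X_1$ and $X_2$ be the one-point compactifications of
$\Gamma$ and of $\coprod_n\Gamma/\Gamma_n$. In both cases
$Z_\infty=\{\Gamma,\{e\}\}$, and $\Gamma$ is isolated in $Z$. In both
cases $\Omega_\infty\smallsetminus\W$ consists of $(\{e\},1)$ and the
pairs $(\Gamma,\rho)$ with $\rho(m(C^*(\Gamma)))=0$. By property~(T),
$1_\Gamma$ is not weakly contained in \eqref{eq-bad}.

Let $\pi=\Ind(\Gamma,1_\Gamma)$. For $X_1$, the Kazhdan projection shows
that $\{\pi\}$ is open as well as closed in $\hat A$, so $\pi\in\OO_I$.
For $X_2$, the representations on $\ell^2(\Gamma/\Gamma_n)$ converge to
$\pi$, as the constant vectors show. Their ultraproduct is
infinite-dimensional, so $\pi\notin\OO_I$ by Lemma~\ref{lem-ultra}. Thus
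amenability cannot be dropped from Theorem~\ref{thm-point}(b). Indeed, no
test that uses only $\Omega_x$ and $\Omega_x\cap\W$ can work in general.
\end{example}

We finish by finding the open subsets of $X$ whose ideals lie in $I$. This
requires a fact about groups. The invariance under $\Delta^{it}$ in its
proof is familiar from the work of Duflo and Moore \cite{dm}; see
\cite{dvd} for the related class of trace class groups.

\begin{lemma}\label{lem-unimodular}
Let $S$ be a second countable locally compact group. If $C=C^*_r(S)$ is
liminal with Hausdorff spectrum, then $S$ is unimodular.
\end{lemma}

\begin{proof}
Let $\Delta$ be the modular function, and put $\alpha_zf=\Delta^{iz}f$ for
$f\in C_c(S)$ and $z\in\mathbb C$. For real $t$, the automorphisms
$\alpha_t$ of $C$ extend to the modular group of the Plancherel weight on
$C''$, and a modular group fixes the center pointwise. By the
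Dauns--Hofmann theorem this center contains $C_0(\hat C)$. Since $\hat C$
is Hausdorff, $\pi\circ\alpha_t\cong\pi$ for all $\pi\in\hat C$.

Suppose that $\Delta\ne1$, and choose a nonzero $f\ge0$ in $C_c(S)$
supported where $\Delta\ge2$. Fix $\pi\in\hat C$ and a scalar $c\ne0$. The
function $z\mapsto\pi(\alpha_zf)$ is entire with compact values, and
$\|\pi(\alpha_{iy}f)\|\le2^{-y}\|f\|_1$ for $y>0$. So $c-\pi(\alpha_zf)$
is invertible for some $z$. By the analytic Fredholm theorem it is
invertible off a discrete set, and hence for some real $z$. Therefore
$c-\pi(f)$ is invertible. As this holds for all $\pi\in\hat C$, the
element $\lambda(f)$ of $C$ has spectral radius zero.

On the other hand, let $K$ be a compact neighborhood of $e$ containing the
support of $f$. There is a finite set $F$ with $K^2\subset FK$, so
$K^{n+1}$ has Haar measure at most $(\#F)^n|K|$. By the Cauchy--Schwarz
inequality,
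\[
\|f\|_1^{n+1}=\|f^{*(n+1)}\|_1
\le(\#F)^{n/2}|K|^{1/2}\,\|\lambda(f)^n\|\,\|f\|_2 .
\]
So the spectral radius of $\lambda(f)$ is positive, a contradiction.
\end{proof}

Let $\Iso(G)$ be the bundle of stability groups. Its restriction to an
open set on which $\sigma$ is continuous has a Haar system.

\begin{thm}\label{thm-Y}
Let $Y$ be an open invariant subset of $X$. Then $C^*(G|_Y)\subset I$ if
and only if
\begin{enumerate}
\item $\sigma$ is continuous on $Y$;
\item whenever $s(\gamma_n)$ converges in $Y$ and $r(\gamma_n)$ converges
in $X$, there are $t_n\in S_{s(\gamma_n)}$ such that $(\gamma_nt_n)$ has a
convergent subsequence; and
\item $C^*(\Iso(G)|_Y)$ has continuous trace.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\Omega_Y=\bigcup_{y\in Y}\Omega_y$. If $\omega\in\Omega_Y$, then
$\Ind\omega$ does not annihilate $C^*(G|_Y)=\overline{C_0(Y)A}$. If
$\Omega_Y\subset\W$, then $C_0(Y)B\subset J$, and so
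$C_0(Y)A\subset\overline{J\tA}$. By Theorem~\ref{thm-main},
$C^*(G|_Y)\subset I$ if and only if $\Omega_Y\subset\W$.

Suppose that $\Omega_Y\subset\W$. For $y\in Y$, the algebra $C^*(S_y)$ is
a quotient of the continuous-trace algebra $J$. So $S_y$ is unimodular by
Lemma~\ref{lem-unimodular}. Let $H\in Z_y$. It is a limit of such groups,
and invariance of Haar measure under inversion passes to limits by the
continuity of $\beta$. So $H$ is unimodular too.

The continuity of $\beta$ also shows that $H'\mapsto(H',1)$ is continuous
on $Z$, and hence that it takes values in $\Omega$. For any
$t_n\in S_y$, the sequence $t_n\cdot(H,1)=(t_nHt_n^{-1},1)$ has a
convergent subsequence, because $Z_y$ is compact. By (W2), $S_y/H$ is
compact. As both groups are unimodular, $S_y/H$ has a finite invariant
measure, so $\Ind_H^{S_y}1$ contains the trivial representation. It is
irreducible by (W3), and therefore $H=S_y$. This proves (a).

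For $\gamma_n$ as in (b), the pairs $(S_{s(\gamma_n)},1)$ converge in
$\Omega_Y$ by (a). Their translates $(S_{r(\gamma_n)},1)$ have a
convergent subsequence because $p$ is proper. So (W2) gives (b). By (a),
$C^*(\Iso(G)|_Y)$ is the ideal of $B$ with spectrum $\Omega_Y$, and (W1)
gives (c).

Conversely, (a) gives (W3) on $\Omega_Y$, and (a) and (b) give (W2). If
$b$ is a continuous-trace element of $C^*(\Iso(G)|_Y)$ and
$0\le\phi\in C_c(Y)$, then $\phi b$ is a continuous-trace element of $B$.
So (c) gives (W1). Since $\Omega_Y$ is open, it is contained in $\W$.
\end{proof}

Taking $Y=X$ gives our last result. For a transformation group, its second
condition says that every compact set is $\Gamma$-wandering in the sense
of \cite{wil81,hw}.

\begin{cor}\label{cor-global}
Let $G$ be a second countable locally compact Hausdorff groupoid with a
Haar system. Then $C^*(G)$ has continuous trace if and only if the
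stability groups vary continuously, the groupoid $G/\Iso(G)$ is proper,
and $C^*(\Iso(G))$ has continuous trace.
\end{cor}

\end{document}
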